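\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sK}{\mathsf K}
\newcommand{\FF}{\mathcal F}
\begin{document}

\title{\bf Non-uniqueness of Finite Energy Solutions to the Compressible Quantum Navier-Stokes Equations with One Point of Initial Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that finite energy solutions of the unforced barotropic quantum Navier-Stokes equations are not determined by their initial data. For every viscosity constant $\nu>0$, Planck constant $\varepsilon>0$ and adiabatic exponent $\gamma\geq1$, we construct one-dimensional data whose density vanishes at exactly one point and from which two different solutions start. Both are smooth and free of vacuum at every other point of space-time, and both satisfy the energy and Bresch-Desjardins entropy equalities. The pair $(\sqrt\rho-1,\sqrt\rho u)$ can be made continuous in time with values in a Sobolev space of any prescribed order. As a consequence, global weak solutions on the two- and three-dimensional torus are not unique. The proof produces two forward self-similar solutions of the pressureless system with the same initial trace. Their existence is traced to the non-monotonicity of the Airy function to the right of its largest zero, and no numerical computation is used.
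\end{abstract}

\section{Introduction}

We study the one-dimensional barotropic quantum Navier-Stokes system
\begin{equation}\label{qns}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+\rho^\gamma)_x=2\nu(\rho u_x)_x+2\varepsilon^2\rho\Big(\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x,
\end{aligned}\right.\qquad t>0,\ x\in\Omega,
\end{equation}
subject to
\begin{equation}\label{data}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{equation}
The unknowns are the density $\rho\geq0$ and the velocity $u$. The viscosity constant $\nu>0$, the Planck constant $\varepsilon>0$ and the exponent $\gamma\geq1$ are given. The domain is either a torus $\T=\R/L\mathbb Z$, or the line $\R$ with far field $(\rho,u)=(1,0)$.

The model comes from the Wigner equation with a relaxation term \cite{BM}, and it is the Navier-Stokes-Korteweg system with viscosity $2\nu\rho$ and capillarity $\varepsilon^2/\rho$. Its large data theory rests on two balance laws. Let $\Pi''(\rho)=\gamma\rho^{\gamma-2}$, $\Pi(1)=\Pi'(1)=0$, and
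\[
\mathcal E_c(t)=\int_\Omega\Big(\frac12\big(\sqrt\rho u+2c(\sqrt\rho)_x\big)^2+2\varepsilon^2\big((\sqrt\rho)_x\big)^2+\Pi(\rho)\Big)dx .
\]
Smooth positive solutions satisfy the energy equality and the Bresch-Desjardins (BD) entropy equality \cite{BDL}:
\begin{align}
\mathcal E_0(t)+2\nu\int_0^t\!\!\int_\Omega\rho u_x^2\,dxdt'&=\mathcal E_0(0),\label{energy}\\
\mathcal E_{2\nu}(t)+2\nu\int_0^t\!\!\int_\Omega\Big(\gamma\rho^{\gamma-2}\rho_x^2+\varepsilon^2\rho\big((\log\rho)_{xx}\big)^2\Big)dxdt'&=\mathcal E_{2\nu}(0).\label{bd}
\end{align}

For data which may contain vacuum, global weak solutions in several dimensions were constructed by J\"ungel \cite{J1}, by Antonelli and Spirito \cite{AS}, and, for all $\varepsilon$ and $\nu$, by Lacroix-Violet and Vasseur \cite{LV}. See also \cite{AHS} for a non-trivial far field and \cite{GL} for one dimension. Bresch, Gisclon and Lacroix-Violet \cite{BGL} proved weak-strong uniqueness.

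For large data with positive density, strong solutions are known to be global in several regimes. The one-dimensional case $\varepsilon=\nu$ is treated in \cite{J2,CH}. Chen and Zhao \cite{CZ}, whose work is our starting point, obtained unique global strong solutions on $\R$ for $0<\varepsilon\leq\nu$ and $\gamma\geq7/4$. For $\varepsilon=\nu$, the two- and three-dimensional problems were recently solved in \cite{HMZ,HGL}, with $\gamma<8/3$ in three dimensions. Gu, Huang and Lei \cite{GHL} allow the density to vanish at infinity, provided that $\nabla\log\rho_0$ is bounded.

These two theories leave open whether \eqref{qns} is well posed in its natural class: do finite energy data determine the solution once \eqref{energy} and \eqref{bd} are imposed? We show that they do not, for any value of the physical parameters. Requiring in addition that the vacuum disappear instantly and that the solution be smooth for $t>0$ does not help.

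Throughout, $C$ and $c$ are positive constants, $f\asymp g$ means $cg\leq f\leq Cg$, and $\langle y\rangle=(1+y^2)^{1/2}$. Our main result is the following.

\begin{Theorem}\label{T1}
Let $\varepsilon,\nu>0$, $\gamma\geq1$, $\Omega\in\{\R,\T\}$, and let $k\geq0$ be an integer. There are data $(\rho_0,u_0)$, equal to $(1,0)$ outside a bounded neighbourhood of the origin and with $\rho_0$ vanishing only at $x=0$, a time $T>0$, and two weak solutions $(\rho_i,u_i)$, $i=1,2$, of \eqref{qns}--\eqref{data} such that:
\begin{itemize}
\item[(i)] $(\rho_i,u_i)$ is $C^\infty$ and $\rho_i>0$ on $([0,T]\times\Omega)\setminus\{(0,0)\}$;
\item[(ii)] $(\sqrt{\rho_i}-1,\sqrt{\rho_i}u_i)\in C([0,T];H^{k+1}(\Omega)\times H^k(\Omega))$;
\item[(iii)] the equalities \eqref{energy} and \eqref{bd} hold for all $t\in[0,T]$;
\item[(iv)] $(\rho_1,u_1)(t)\neq(\rho_2,u_2)(t)$ for every $t\in(0,T]$.
\end{itemize}
\end{Theorem}

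Near the vacuum point the pressure is of lower order. System \eqref{qns} with the term $\rho^\gamma$ removed admits solutions of the form
\begin{equation}\label{ss}
\rho=t^aR(y),\qquad u=t^{-1/2}U(y),\qquad y=x/\sqrt t .
\end{equation}
Put $g=R'/R$ and $F=(U,g)$. We call $(R,U)$ an \emph{admissible profile with far field} $(A_\pm,b_\pm)$ if it is smooth on $\R$, $R>0$, \eqref{ss} solves the pressureless system, and
\begin{equation}\label{adm}
\langle y\rangle|F|+\langle y\rangle^2|F'|\leq C,\qquad |y|^{-2a}R\to A_\pm>0,\quad yF\to(b_\pm,2a)\quad\text{as }y\to\pm\infty .
\end{equation}
The trace of \eqref{ss} at $t=0$ is then $(A_\pm|x|^{2a},b_\pm/x)$ for $\pm x>0$. The heart of the paper is the next theorem.

\begin{Theorem}\label{T2}
For all $\varepsilon,\nu>0$ and $a>1/2$ there are two different admissible profiles with the same far field.
\end{Theorem}

Our last result concerns global solutions, including those of the multi-dimensional system
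\begin{equation}\label{qnsd}
\rho_t+\operatorname{div}(\rho u)=0,\qquad
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma=2\nu\operatorname{div}(\rho\,\mathbb Du)+2\varepsilon^2\rho\nabla\frac{\Delta\sqrt\rho}{\sqrt\rho},
\end{equation}
where $\mathbb Du$ is the symmetric part of $\nabla u$.

\begin{Theorem}\label{T3}
(a) If $\Omega=\R$, $0<\varepsilon\leq\nu$ and $\gamma\geq7/4$, the two solutions of Theorem \ref{T1} extend to $t\in(0,\infty)$ as strong solutions without vacuum, and both tend to $(1,0)$ uniformly as $t\to\infty$.

(b) Let $d\in\{2,3\}$, $\varepsilon,\nu>0$ and $\gamma>1$. There are finite energy data on $\T^d$ for which \eqref{qnsd} has two different global weak solutions in the sense of \cite{LV}. On some interval $(0,T]$ both are smooth, have positive density, and satisfy the energy and BD entropy equalities from $t=0$.
\end{Theorem}

\begin{Remark}
\begin{itemize}
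\item[(1)] The states $(\rho_i,u_i)(t_0)$, $t_0>0$, are smooth data without vacuum. They have a common limit in the norm of (ii) as $t_0\to0$, while the solutions they generate stay apart. Hence the solution map of the strong theory has no continuous extension to data with vacuum in any of these norms. Also, each of the two solutions is a limit of smooth positive solutions, so that property does not select one of them.
\item[(2)] The proof of Theorem \ref{T1} is local near the vacuum point. Carried out at $N$ separate points, it gives data with $2^N$ solutions.
\item[(3)] Our data are large, and $u_0$ and $(\log\rho_0)_x$ are of the scale-critical size $1/|x|$. We make no claim for data with bounded velocity, or for $\varepsilon=0$.
\end{itemize}
\end{Remark}

Let us describe the proofs.
\begin{itemize}
\item We consider profiles containing a thin layer near $y=-8\Lambda$, with $\Lambda$ large. The layer decelerates, the inertial force acts on it like gravity, and so $\sqrt R$ solves Airy's equation there to leading order. On the left the layer ends in a strong shock, located at a zero $X_*$ of the Airy solution. The flow on the left feels only a mass parameter of the layer and the force $2/\Ai(X_*)^2$ on the shock. The flow on the right feels only the growing part of the Airy solution, which does not depend on $X_*$. Since $\Ai$ rises and then falls, two positions of the shock give the same far field to leading order.
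\item To obtain exactly the same far field we place all profiles on strong stable fibres. Then $X_*$ influences the right far field only by $e^{-c\Lambda^2}$, and this error is absorbed by varying $\Lambda$. A pigeonhole argument and the Poincar\'e-Miranda theorem replace a transversality computation. The regimes $\varepsilon>\nu$ and $\varepsilon\leq\nu$ differ only in the way the profile reaches $y=+\infty$.
\item The pressure and the cut-off at finite $x$ are restored by a fixed point argument which needs no stability of the profiles.
\end{itemize}

Seeking non-uniqueness through several forward self-similar solutions, and then localizing, is the strategy proposed by Jia and \v Sver\'ak \cite{JS} for incompressible flow. Its variant based on an unstable profile was carried out with a force in \cite{ABC} and with computer assistance in \cite{HWY}; a different mechanism appears in \cite{CP}. Our localization follows the ideas of \cite{JS,ABC2}, and the fibres are those of geometric singular perturbation theory \cite{Fe}. Self-similar compressible flows with degenerate viscosity were constructed in \cite{GIL}. For inviscid quantum fluids, non-uniqueness is known through convex integration \cite{DFM} and through the freedom of phase on nodal domains \cite{MS}. For recent non-uniqueness results on viscous compressible flow without capillarity, see \cite{P1,P2,P3}. When $\varepsilon\leq\nu$ we use the effective velocity of \cite{CZ}.

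Section 2 deduces Theorem \ref{T1} from Theorem \ref{T2}. Section 3 proves Theorem \ref{T2}, and Section 4 proves Theorem \ref{T3}. The Appendix contains the auxiliary results and the derivation of the profile equations. The substitution $(t,x)\mapsto(t/\varepsilon,x/\varepsilon)$ turns $(\varepsilon,\nu)$ into $(1,\nu/\varepsilon)$, so \emph{we take $\varepsilon=1$ in Sections 2, 3 and 5.2.}

\section{Non-uniqueness of finite energy solutions}

Fix $\ell>0$, with $10\ell<L$ if $\Omega=\T$; we identify $\T$ with $[-L/2,L/2]$. Theorem \ref{T1} will follow from Theorem \ref{T2} and this proposition.

\begin{Proposition}[Localization]\label{Ploc}
Let $a>k+1/2$ and let $(R,U)$ be an admissible profile with far field $(A_\pm,b_\pm)$. Let $(\rho_0,u_0)$ be smooth with $\rho_0>0$ on $\Omega\setminus\{0\}$, equal to $(A_\pm|x|^{2a},b_\pm/x)$ for $0<\pm x\leq4\ell$ and to $(1,0)$ for $|x|\geq5\ell$. Then for some $T>0$ problem \eqref{qns}--\eqref{data} has a weak solution with the properties (i)--(iii) of Theorem \ref{T1}, and
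\begin{equation}\label{blow}
t^{-a}\rho(t,\sqrt t\,y)\to R(y),\qquad\sqrt t\,u(t,\sqrt t\,y)\to U(y)\qquad\text{as }t\to0,\quad y\in\R .
\end{equation}
\end{Proposition}

Put $\phi=\log\rho$, $W=(W_1,W_2)=(u,\phi_x)$, and
\begin{equation}\label{D}
D=\begin{pmatrix}2\nu&1\\-1&0\end{pmatrix},\qquad B(W)=W_1I-W_2D,\qquad\mathcal N(W)=W_t-DW_{xx}+B(W)W_x .
\end{equation}
The Bohm term equals $(\rho\phi_{xx})_x$. Hence, where $\rho>0$, system \eqref{qns} reads
\begin{equation}\label{W}
\mathcal N(W)=-\big(\gamma e^{(\gamma-1)\phi}W_2,\,0\big),\qquad\phi_t+W_1W_2+\partial_xW_1=0 .
\end{equation}
The eigenvalues $c_\pm=\nu\pm\sqrt{\nu^2-1}$ of $D$ have positive real part. So $e^{tD\partial_x^2}$ is convolution with $t^{-1/2}\mathcal K(x/\sqrt t)$ for a matrix $\mathcal K$ of Schwartz functions.

\subsection{Linear estimates}

For $\beta\in(0,\frac12)$, let $\mathcal X_T$ and $\mathcal Y_T$ be the spaces of functions on $(0,T]\times\Omega$ with the norms
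\[
\|w\|_{\mathcal X_T}=\sup t^{-\beta}\big(|w|+\sqrt t\,|w_x|\big),\qquad\|f\|_{\mathcal Y_T}=\operatorname{ess\,sup}t^{1-\beta}|f| .
\]
The operator $\mathcal G_0f=\int_0^te^{(t-t')D\partial_x^2}f\,dt'$ is bounded from $\mathcal Y_1$ to $\mathcal X_1$. Let $W^s=t^{-1/2}F(x/\sqrt t)$, so that $\mathcal N(W^s)=0$, and let
\[
\mathcal L^sw=w_t-Dw_{xx}+B(W^s)w_x+B(w)W^s_x .
\]

\begin{Lemma}\label{Llin}
On $\Omega=\R$ there are $\beta\in(0,\frac12)$ and a bounded linear map $\mathcal G:\mathcal Y_1\to\mathcal X_1$ with $\mathcal L^s\mathcal Gf=f$.
\end{Lemma}

\begin{proof}
For $1\leq t\leq4$, Duhamel's formula solves $\mathcal L^sw=f$ with $w(1)\in C_b(\R)$, and
\begin{equation}\label{smooth}
|w|+\sqrt{t-1}\,|w_x|\leq C(\|w(1)\|_\infty+\|f\|_\infty).
\end{equation}
For $f=0$ define $Sw(1)=w(4,2\,\cdot)$, and define $S_0$ in the same way from $\partial_t-D\partial_x^2$. The powers $S_0^nw=(e^{(4^n-1)D\partial_x^2}w)(2^n\cdot)$ are uniformly bounded on $C_b$. By \eqref{adm} and \eqref{smooth}, the lower order terms of $\mathcal L^sw$ are at most $C\langle x\rangle^{-1}(t-1)^{-1/2}\|w(1)\|_\infty$. So $S-S_0$ maps the unit ball to uniformly Lipschitz functions bounded by $C\langle x\rangle^{-1}$, and is compact. Hence the spectrum of $S$ is discrete in $\{|z|>1\}$. Choose $\beta\in(0,\frac12)$ so that it misses the circle $|z|=4^\beta$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and the outside of this circle; they preserve real functions.

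For $n\leq-1$, solve $\mathcal L^sw=4^nf(4^nt,2^nx)$ on $[1,4]$ with $w(1)=0$, and put $f_n=w(4,2\,\cdot)$. Then $\|f_n\|_\infty\leq C4^{n\beta}\|f\|_{\mathcal Y_1}$. The sequence
\[
w_n=\sum_{j<n}S^{n-1-j}\Pi_-f_j-\sum_{j=n}^{-1}S^{n-1-j}\Pi_+f_j\qquad(n\leq0)
\]
satisfies $w_{n+1}=Sw_n+f_n$ and $\|w_n\|_\infty\leq C4^{n\beta}\|f\|_{\mathcal Y_1}$. Since $\mathcal L^s$ is invariant under parabolic scaling, the solutions of $\mathcal L^sw=f$ on $[4^n,4^{n+1}]$ with $w(4^n,2^n\cdot)=w_n$ join to a solution on $(0,1]$. It satisfies $|w|\leq Ct^\beta\|f\|_{\mathcal Y_1}$. The bound on $w_x$ follows from \eqref{smooth} rescaled to $[t/4,t]$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Proposition \ref{Ploc}]
\emph{Step 1. An approximate solution.} For $j=1,2,3$ let $\chi_j$ be a cut-off equal to $1$ on $|x|\leq j\ell$ and supported in $|x|<(j+1)\ell$. Let $\phi^s$ and $u^s$ be the logarithmic density and the velocity in \eqref{ss}, and put
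\[
\bar\phi=\chi_3\phi^s+(1-\chi_3)\log\rho_0,\qquad\bar u=\chi_3u^s+(1-\chi_3)u_0,\qquad\bar W=(\bar u,\bar\phi_x).
\]
With $\lambda=\min(|x|,1)+\sqrt t$, \eqref{adm} gives $e^{\bar\phi}\asymp\lambda^{2a}$ and $|\bar W|\leq C/\lambda$ for $t\leq1$. The residuals
\[
r_1=\bar\phi_t+\bar W_1\bar W_2+\partial_x\bar W_1,\qquad r_2=\mathcal N(\bar W)
\]
vanish for $|x|\leq3\ell$ and are bounded. Indeed, on $3\ell\leq|x|\leq4\ell$ the functions $\phi^s$, $W^s$, $W^s_x$ are bounded by \eqref{adm}, and so are $\phi^s_t$ and $W^s_t-DW^s_{xx}$ by the equations.

\emph{Step 2. The correction.} Let $\bar{\mathcal L}$ be the linearization of $\mathcal N$ at $\bar W$. For $f\in\mathcal Y_T$, $T\leq1$, extended by zero to $t>T$, set
\[
w=\chi_3\,\mathcal G(\chi_2f)+(1-\chi_1)\,\mathcal G_0((1-\chi_2)f).
\]
The coefficients of $\bar{\mathcal L}-\mathcal L^s$ are bounded on the support of $\chi_3$. Those of $\bar{\mathcal L}$ and $\mathcal L^s$ are bounded for $|x|\geq\ell$, and the commutators with the cut-offs have order one. Therefore
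\[
\|w\|_{\mathcal X_T}\leq C\|f\|_{\mathcal Y_T},\qquad|\bar{\mathcal L}w-f|\leq Ct^{\beta-1/2}\|f\|_{\mathcal Y_T}.
\]
Put $W=\bar W+w$ and $\phi=\bar\phi+\psi$, where
\[
\psi=-\int_0^t\big(r_1+W_1W_2-\bar W_1\bar W_2+\partial_xw_1\big)dt' .
\]
On the unit ball of $\mathcal Y_T$ we have $|\psi|\leq Ct^{\beta+1/2}$, with the corresponding Lipschitz bound in $f$. The second equation of \eqref{W} holds by construction. The first is equivalent to
\[
f=-(\bar{\mathcal L}w-f)-r_2-B(w)w_x-\big(\gamma e^{(\gamma-1)\phi}W_2,\,0\big).
\]
Since $\phi$ is bounded above, the four terms on the right are $O(t^{\beta-1/2})$, $O(1)$, $O(t^{2\beta-1/2})$ and $O(t^{-1/2})$. So on the unit ball the right side has norm and Lipschitz constant at most $CT^{1/2-\beta}$, and there is a fixed point for small $T$.

By \eqref{W}, the distribution $W_2-\phi_x=w_2-\psi_x$ does not depend on $t$. It tends to zero as $t\to0$, so $W_2=\phi_x$. Thus $(\rho,u)=(e^\phi,W_1)$ solves \eqref{qns} for $t>0$, attains the data continuously for $x\neq0$, and satisfies \eqref{blow}.

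\emph{Step 3. Regularity.} We have $\rho\asymp\lambda^{2a}$ and $|W|\leq C/\lambda$. Rescale parabolically around a point $(t_0,x_0)\neq(0,0)$ by the factor $\lambda(t_0,x_0)$. On a cylinder of fixed size we get a bounded solution of a parabolic system with constant principal part and bounded lower order coefficients. If the cylinder meets $t=0$, the rescaled initial values are bounded there in every $C^j$. Local $L^p$ and Schauder estimates \cite[Chapter VII]{LSU}, iterated with \eqref{W}, give (i) and
\begin{equation}\label{point}
|\partial_x^jW|\leq C_j\lambda^{-1-j},\qquad|\partial_x^j\sqrt\rho|\leq C_j\lambda^{a-j},\qquad|\partial_x^j(\sqrt\rho u)|\leq C_j\lambda^{a-1-j}.
\end{equation}
As $a-k-1>-1/2$, dominated convergence gives (ii) on bounded sets.

If $\Omega=\R$, multiply $W$ by a smooth function which is $0$ for $|x|\leq5\ell$ and $1$ for $|x|\geq6\ell$. The product solves a linear system with principal part $\partial_t-D\partial_x^2$, coefficients with bounded derivatives, zero data and a smooth compactly supported source. Duhamel's iteration converges both in $C^1_b$ and in every $H^j$. So $W$, and then $\phi$ by \eqref{W}, belong to $C([0,T];H^j(\{|x|>6\ell\}))$ for all $j$. This proves (ii).

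Finally, \eqref{energy} and \eqref{bd} hold between any two positive times, because the solution is smooth and positive there. Letting the earlier time tend to zero and using (ii), we get (iii). By (ii) and (iii) all fluxes in \eqref{qns} are locally integrable up to $t=0$, so the weak formulation with the data \eqref{data} holds.
\end{proof}

To prove Theorem \ref{T1}, take $a=k+1$ and apply Proposition \ref{Ploc} to the two profiles of Theorem \ref{T2} with the same data. The profiles differ at some $y$, so \eqref{blow} gives (iv) after decreasing $T$. \qed

\section{Non-uniqueness of self-similar solutions}

In this section we prove Theorem \ref{T2}. Constants may depend on $\nu$ and $a$. Put
\[
\alpha=a+\tfrac12>1,\qquad V=\tfrac y2-U,\qquad h=\frac{RV}{\alpha},\qquad K=R(V^2-2\nu U'-g').
\]
Here $h$ is a mass coordinate and $K$ is a momentum flux. As shown in Section 5.2, $g=R_h$ and the profile equations are equivalent to
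\begin{equation}\label{ode}
y_h=\frac1R,\qquad K_h=\frac y4+\frac{\alpha^2h}{R},\qquad R^2R_{hh}=-K+\frac{\alpha^2h^2}{R}-2\nu\alpha hR_h+2\nu aR .
\end{equation}
This system has two symmetries. The \emph{reflection} $(h,y)\mapsto(-h,-y)$ exchanges the two far fields. The \emph{dilation}, which multiplies $(h,K,R)$ by a positive constant, multiplies $A_\pm$ by that constant and preserves $b_\pm$.

For large $\Lambda$ put $y=\Lambda Y$, $K=\Lambda\sK$, $R=\Lambda^{1/3}\sR$ and $\delta=\Lambda^{-2/3}$. Then
\begin{equation}\label{odes}
Y_h=\frac{\delta^2}{\sR},\qquad\sK_h=\frac Y4+\frac{\alpha^2\delta^2h}{\sR},\qquad\sR^2\sR_{hh}=-\sK+\frac{\alpha^2\delta^2h^2}{\sR}-2\nu\delta(\alpha h\sR_h-a\sR).
\end{equation}
For $\delta=0$ there are explicit solutions. Let $X_0<0$ be the largest zero of the Airy function. We use the standard facts \cite{Ol} that $0<\Ai<1$ on $(X_0,\infty)$ and that $\Ai$ tends to zero at both ends of this interval. Choose $X_0<X_1<0<X_2$ with $\Ai(X_1)=\Ai(X_2)=\frac12\Ai(0)$, and put
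\[
\Sigma=[X_1,X_2]\times[\tfrac12,1],\qquad\omega_0=(0,\tfrac34).
\]
For $\omega=(X_*,h_*)\in\Sigma$ and $X>X_*$ let $q(X)=\Ai(X)\int_{X_*}^X\Ai^{-2}$. Then $q>0$, $q_{XX}=Xq$, $q(X_*)=0$ and $q_X(X_*)=1/\Ai(X_*)$. The formulas
\begin{equation}\label{airy}
h=-h_*+\int_{X_*}^Xq^2,\qquad Y=-8,\qquad\sR=q^2,\qquad\sK=2(q_X^2-Xq^2)
\end{equation}
give $\sR_h=2q_X/q$, $\sR^2\sR_{hh}=-\sK$ and $\sK_h=-2$. So they define a solution of \eqref{odes} with $\delta=0$ on $h>-h_*$, which we call the \emph{Airy solution} $\omega$. It satisfies
\begin{equation}\label{Kstar}
\sK=K_*-2(h+h_*),\qquad K_*=\frac{2}{\Ai(X_*)^2}>2 .
\end{equation}

\begin{Proposition}[A family of profiles]\label{Pfam}
There is $c_0>0$ such that for all large $\Lambda$ and all $\omega\in\Sigma$ there is an admissible profile whose far field $(A_\pm,b_\pm)(\Lambda,\omega)$ is continuous in $(\Lambda,\omega)$, and the following holds. Limits are taken as $\Lambda\to\infty$, uniformly in $\omega$.
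\begin{itemize}
\item[(a)] The values of $(Y,\sK,\sR,\sR_h)$ at $h=0$ converge to those of the Airy solution $\omega$.
\item[(b)] With $\theta_*=K_*/(\alpha h_*)$, we have $\Lambda^{-2}b_-\to16-\theta_*^2$ and $\Lambda^{2\alpha}A_-\to2\alpha h_*(4+\theta_*)^{-2\alpha}$.
\item[(c)] The pair $\FF_+=(\log A_+,b_+)$ satisfies
\begin{align}
|\FF_+(\Lambda,\omega)-\FF_+(\Lambda,\omega_0)|&\leq e^{-4c_0\Lambda^2},\label{c1}\\
|\FF_+(\Lambda',\omega_0)-\FF_+(\Lambda,\omega_0)|&\leq e^{-c_0\Lambda^2/4}\qquad\text{for }0\leq\Lambda'-\Lambda\leq e^{-c_0\Lambda^2}.\label{c2}
\end{align}
\item[(d)] If $\nu<1$, then $b_+(\Lambda,\omega_0)\to\infty$. If $\nu\geq1$, then $b_+(\Lambda,\omega_0)+2ac_+$ tends to zero and is at most $-\Lambda^{-C}$.
\end{itemize}
\end{Proposition}

For $h>0$ we use the variable $s=\log h$ and denote $d/ds$ by a dot. We write $r=R/h=\alpha/V$ and call $(y,K/h,r,g)$ the \emph{state}. It obeys an autonomous system in $s$, and the dilation acts by translation in $s$. We shall use several coordinate systems on the space of states. The changes between them are polynomial in the coordinates and $r^{\pm1}$. Wherever we switch, these quantities are bounded by a power of $\Lambda$, so a switch changes Lipschitz constants by at most a factor $\Lambda^C$.

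\subsection{The far field and the shock layer}

Put
\[
\theta=\frac K{\alpha h},\qquad\xi=\frac y2+\theta,\qquad\zeta=\frac y2-\theta,\qquad E=(E_1,E_2)=\Big(V-\theta,\ \frac aV-g\Big).
\]
Then $V=\frac12(\xi-\zeta)+E_1$, $F=(\zeta,a/V)-E$, $F'=VD^{-1}E$, and (see Section 5.2)
\begin{equation}\label{E}
\alpha\dot\xi=\frac\xi2+(a+1)E_1,\qquad\alpha\dot\zeta=-\frac\zeta2-aE_1,\qquad\alpha\dot E=-(V^2D^{-1}+a)E-\frac12\Big(\zeta,\frac aV\Big).
\end{equation}
We measure $E$ in an inner product norm for which $\langle D^{-1}E,E\rangle\geq c|E|^2$. Such a norm exists because the eigenvalues of $D^{-1}$ have positive real part.

\begin{Lemma}\label{Lfar}
For every $C_0>1$ there are $\eta_0,\Lambda_0,C>0$ with the following property. Suppose that $\Lambda\geq\Lambda_0$ and that at some $s_0$
\begin{equation}\label{trap}
\Lambda/C_0<y<C_0\Lambda,\qquad\Lambda/C_0<\theta<C_0\Lambda,\qquad|E|<\eta_0\Lambda .
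\end{equation}
Then the solution exists for all $s\geq s_0$, $y\to+\infty$, and \eqref{adm} holds at $+\infty$ with
\begin{equation}\label{Ab}
A=2\alpha e^{s_0}\xi_\infty^{-2\alpha},\qquad b=\xi_\infty\zeta_\infty,\qquad\text{where}\quad|\xi_\infty-\xi(s_0)|+|\zeta_\infty-\zeta(s_0)|\leq C/\Lambda .
\end{equation}
Moreover $\FF=(\log A,b)$ is a $C\Lambda$-Lipschitz function of $(\xi,\zeta,E)(s_0)$ on the convex set \eqref{trap}.
\end{Lemma}

\begin{proof}
Let $\mu=e^{(s-s_0)/(2\alpha)}$. We argue by continuity under the assumptions
\[
|\xi/\mu-\xi(s_0)|+|\mu\zeta-\zeta(s_0)|\leq1,\qquad|E|\leq2\eta_0\Lambda .
\]
Since $\xi(s_0)\mu-\zeta(s_0)/\mu=\frac12y(s_0)(\mu-\mu^{-1})+\theta(s_0)(\mu+\mu^{-1})$, they imply $V\asymp\Lambda\mu$ and $|\zeta|\leq C\Lambda/\mu$ if $\eta_0$ is small. By \eqref{E},
\[
\frac d{ds}(\mu^3|E|)\leq-cV^2\mu^3|E|+C\Lambda\mu^2\leq-cV^2\big(\mu^3|E|-C/\Lambda\big),
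\]
and so
\begin{equation}\label{Edec}
\mu^3|E|\leq\eta_0\Lambda e^{-c\Lambda^2(s-s_0)}+C/\Lambda .
\end{equation}
The derivatives of $\xi/\mu$ and $\mu\zeta$ are bounded by $C\mu|E|$, whose integral is at most $C/\Lambda$. This improves the assumptions, and it shows that $\xi/\mu$ and $\mu\zeta$ have limits $\xi_\infty,\zeta_\infty$ as in \eqref{Ab}. Now $y=\xi+\zeta\sim\xi_\infty\mu$, $V\sim y/2$ and $R=\alpha e^{s_0}\mu^{2\alpha}/V$. Together with \eqref{Edec} and the formulas for $F$ and $F'$, this gives \eqref{adm}.

Let $(\tilde\xi,\tilde\zeta,\tilde E)$ solve the linearization of \eqref{E}, and put $N_1=|\tilde\xi|/\mu+\mu|\tilde\zeta|$ and $N_2=\mu|\tilde E|$. Then $\dot N_1\leq CN_2$ and, by \eqref{Edec},
\[
\dot N_2\leq-cV^2N_2+C(V|E|+V^{-2})(\mu^2N_1+N_2)+CN_1\leq-c'V^2N_2+C\Lambda^2N_1 .
\]
For a large constant $C'$, the derivative of $N_1+C'(\Lambda\mu)^{-2}N_2$ is therefore at most $C\mu^{-2}N_1$. Since $\mu^{-2}$ is integrable, $N_1(s)\leq C(N_1+N_2)(s_0)$. So $(\xi_\infty,\zeta_\infty)$ is $C$-Lipschitz, and the last claim follows.
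\end{proof}

We call a solution \emph{complete} if it satisfies the hypotheses of Lemma \ref{Lfar} for some $C_0$, $\Lambda$ and $s_0$. Completeness is an open condition, and $\FF$ is locally Lipschitz on the set of complete solutions. The next lemma shows that a zero of $\sR$ for $\delta=0$ becomes, for small $\delta>0$, a shock layer leading into the region \eqref{trap}.

\begin{Lemma}\label{Lshock}
Prescribe $(Y,\sK,\sR,\sR_h)$ at a fixed $h_1>0$, in a compact subset $\mathcal C$ of $\{Y>0,\ \sK>0,\ \sR>0\}$. For $\delta=0$, the function $\sR$ tends to zero at a finite $h_*>h_1$. Put $\theta_*=\sK(h_*)/(\alpha h_*)$. For large $\Lambda$, the solution of \eqref{odes} with the same data is complete, and uniformly on $\mathcal C$
\[
\Lambda^{-2}b\to\frac{Y^2}4-\theta_*^2,\qquad\Lambda^{2\alpha}A\to2\alpha h_*\Big(\frac Y2+\theta_*\Big)^{-2\alpha}.
\]
The limits are continuous in the data. On balls of a fixed radius centred in $\mathcal C$, the map $\FF$ is $e^{C\Lambda}$-Lipschitz.
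\end{Lemma}

\begin{proof}
For $\delta=0$ we have $\sK\geq ch$, so $\sR$ is concave. If it stayed positive, then $\sR\leq Ch$ and $\sR_{hh}\leq-c/h$, which is impossible. So $h_*$ is finite, and $-\sR_h/\sR\to\infty$ at $h_*$ by concavity.

By compactness it suffices to fix a point of $\mathcal C$, with its values $Y,h_*,\theta_*$, and a small $\eta>0$, and to prove the limits up to errors $O(\eta)$ on a ball around that point. The ball and the lower bound on $\Lambda$ may depend on $\eta$. Choose $h_2<h_*$ close to $h_*$. By continuous dependence, at $h_2$ we have
\[
h_2=h_*+O(\eta),\qquad(y,\theta)=\Lambda(Y,\theta_*)+O(\eta\Lambda),\qquad-Vg=-\alpha h\sR_h/\sR\geq1/\eta ,
\]
and also $V\asymp\Lambda^{-1/3}$, $-g\asymp\Lambda^{1/3}$ with constants depending on $\eta$. From $h_2$ on we use the time $\tau=\int V\,dy$, starting at $\tau=0$. The equations are
\begin{equation}\label{tau}
V_\tau=-g+\frac\alpha V,\quad g_\tau=V-\theta-2\nu g+\frac{2a\nu}V,\quad\theta_\tau=\frac{\alpha(V-\theta)+y/4}{V^2},\quad y_\tau=\frac1V,\quad s_\tau=\frac\alpha{V^2}.
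\end{equation}
Let $v_{\tau\tau}+2\nu v_\tau+v=\theta_*$ with $v(0)=v_\tau(0)=0$. The quantity $(v-\theta_*)^2+v_\tau^2$ decreases strictly from $\theta_*^2$ to $0$, so $v>0$ for $\tau>0$. Independently of $\eta$, fix $C_0$ with $Y,\theta_*\in(1/C_0,C_0)$, and then $\tau_2$ with $|(v-\theta_*,v_\tau)(\tau_2)|<\eta_0/2$. Also fix $\tau_1\in(0,\tau_2)$ with $v+2\nu v_\tau\leq\theta_*/4$ on $[0,\tau_1]$.

Assume for $\tau\leq\tau_2$ that $V>0$, that $I(\tau):=\int_0^\tau V^{-2}\leq2\eta$, and that $|V|,|g|,|\theta|,|y|\leq C\Lambda$. In the first four equations of \eqref{tau}, each term with $V$ in a denominator is then at most $C\Lambda V^{-2}$. Hence
\begin{equation}\label{lin}
(V,g,\theta,y)=\Lambda(v,-v_\tau,\theta_*,Y)+O(\eta\Lambda).
\end{equation}
On $[0,\tau_1]$ this gives $g_\tau<0$ as long as $V\geq V(0)$. So $V\geq V(0)+|g(0)|\tau$ there, and $I(\tau_1)\leq1/|V(0)g(0)|\leq\eta$. On $[\tau_1,\tau_2]$ it gives $V\geq c\Lambda$, so $I(\tau_2)\leq\eta+C\Lambda^{-2}$. The assumptions are thus improved, and \eqref{lin} holds up to $\tau_2$. At that time \eqref{trap} holds and $e^s=h_*+O(\eta)$. The limits follow from \eqref{Ab}.

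For the Lipschitz bound fix $\eta$. The Jacobian matrix of \eqref{E} is bounded by $C(V^2+V|E|+V^{-2})$, and $|E|\leq C\Lambda$. Its $s$-integral between $h_1$ and $h_2$ is $O(\Lambda^{2/3})$. Its $s$-integral over $0\leq\tau\leq\tau_2$ is at most
\[
C\int_0^{\tau_2}\big(1+\Lambda V^{-1}+V^{-4}\big)d\tau\leq C\big(1+\Lambda I(\tau_2)^{1/2}+\Lambda^{2/3}I(\tau_2)\big)\leq C\Lambda .
\]
Gronwall's inequality and Lemma \ref{Lfar} finish the proof.
\end{proof}

\subsection{Construction of the profiles}

To follow solutions to the right, put $\varrho=\sR/h$, $m=\sR_h$, $n=m-\varrho=\dot\varrho$ and $\varkappa=\sK/h-Y/4$. For $Z=(Y,m,n,\varkappa)$, system \eqref{odes} becomes
\begin{equation}\label{Z}
\begin{gathered}
\dot Y=\frac{\delta^2}\varrho,\qquad\dot m=-\Gamma,\qquad\dot n=-n-\Gamma,\qquad\dot\varkappa=-\varkappa+\Big(\alpha^2-\frac14\Big)\frac{\delta^2}\varrho,\\
\Gamma=\frac{Y/4+\varkappa+2\alpha\nu\delta n}{\varrho^2}+\frac{\nu\delta}\varrho-\frac{\alpha^2\delta^2}{\varrho^3}.
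\end{gathered}
\end{equation}
Let $Z_\omega$ denote the Airy solution $\omega$ in these variables.

\begin{Lemma}\label{Lairy}
As $s\to\infty$, uniformly for $\omega\in\Sigma$, the solution $Z_\omega$ satisfies $\varrho\to\infty$, $(n,\varkappa)\to0$ and $|Z_\omega-Z_{\omega_0}|\leq Cse^{-s}$.
\end{Lemma}

\begin{proof}
The functions $q$ for different $\omega$ differ by bounded multiples of $\Ai$. The Airy asymptotics \cite{Ol} give
\[
q\asymp X^{-1/4}e^{\frac23X^{3/2}},\qquad q_X/q\sim\sqrt X,\qquad q\Ai=O(X^{-1/2}),\qquad h\sim q^2/(2\sqrt X).
\]
Hence $X\leq Cs$ and $\varrho\sim2\sqrt X\to\infty$. By \eqref{Kstar}, $\varkappa=(K_*-2h_*)e^{-s}$. So $\Gamma\to0$, and $n\to0$ by \eqref{Z}.

At equal $X$, two Airy solutions differ by $O(1)$ in $\sR$, by $O(q^{-2})$ in $m=2q_X/q$, and by $O(\sqrt X)$ in $h$. Moreover $\sR_h=O(\sqrt X)$ and $m_h=-\Gamma/h=O(1/h)$. So at equal $h$ they differ by $O(s)$ in $\sR$ and by $O(s/h)$ in $m$. This proves the last claim.
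\end{proof}

On long intervals, \eqref{Z} will be governed by the linear problem
\begin{equation}\label{osc}
\bar Y_\sigma=\bar G,\qquad\bar G_\sigma=-\tfrac14\bar Y-\nu\bar G,\qquad(\bar Y,\bar G)(0)=(-8,0).
\end{equation}
Since $(\bar Y^2/4+\bar G^2)_\sigma=-2\nu\bar G^2$, we have $|\bar Y|\leq8$ and $\int_0^\infty\bar G^2\leq8/\nu$. If $\nu<1$, then $\bar G$ is positive up to $\sigma_*=2\pi/\sqrt{1-\nu^2}$, where it changes sign, and $\bar Y(\sigma_*)=8e^{-\nu\sigma_*/2}>0$. If $\nu\geq1$, then $c_+\geq1\geq c_-=1/c_+$, and
\begin{equation}\label{node}
\tfrac12\bar Y+c_+\bar G=-4e^{-c_+\sigma/2},\qquad\bar G=2\int_0^\sigma e^{-c_-(\sigma-\sigma')/2-c_+\sigma'/2}d\sigma'\geq2\sigma e^{-c_+\sigma/2}.
\end{equation}

We now fix the constants. Put $c_0=\frac1{20}\int_0^1\bar G^2d\sigma$. The \emph{truncated system} is obtained from \eqref{Z} by changing only the terms $\Gamma$ and $\delta^2/\varrho$. In them we replace $\varrho$ by $\max(\varrho,M)$, $Y$ by its projection on $[-9,9]$, and $n,\varkappa$ by their projections on $[-1,1]$. For $\delta\in[0,1]$ the modified terms are bounded by $C/M$, are $CM^{-2}$-Lipschitz in $Z$, and are $C$-Lipschitz in $\delta$. Fix $M\geq1$ so large that:
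\begin{itemize}
\item $|\Gamma|\leq1/10$;
\item Lemma \ref{Lfib} applies with $P=(Y,m)$ and $Q=(n,\varkappa)$;
\item the distance between two solutions grows at most like $e^{\epsilon_1s}$, where $\epsilon_1(1+8/\nu)=c_0/8$.
\end{itemize}
By Lemma \ref{Lairy}, fix $s_1$ so that every $Z_\omega$ has $\varrho\geq M+3$ and $|(n,\varkappa)|\leq1/100$ for $s\geq s_1$. Let $Z^\Lambda$ be the solution of the truncated system with $\delta=\Lambda^{-2/3}$ and $Z^\Lambda(s_1)=Z_{\omega_0}(s_1)$.

\begin{Lemma}\label{Larc}
If $\nu\geq1$, fix any $\bar\sigma\geq1$. For large $\Lambda$ there is $s_2=s_2(\Lambda)$ with
\begin{equation}\label{length}
10c_0\Lambda^2\leq s_2-s_1\leq(1+8/\nu)\Lambda^2
\end{equation}
such that $Z^\Lambda$ satisfies $\varrho\geq M+1$, $|Y|\leq8+o(1)$ and $|n|,|\varkappa|\leq1/10$ on $[s_1,s_2]$. At $s_2$, as $\Lambda\to\infty$:
\begin{itemize}
\item[(a)] if $\nu<1$, then $\varrho=M+1$, $Y\to\bar Y(\sigma_*)$ and $\varkappa\to0$;
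\item[(b)] if $\nu\geq1$, then $(Y,\delta m)\to(\bar Y,\bar G)(\bar\sigma)$ and $|n|+|\Gamma|=O(\delta^2)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The equations for $n$ and $\varkappa$ give $|n|\leq1/10$ and $|\varkappa|\leq\frac1{100}e^{-(s-s_1)}+C\delta^2$. Put $\sigma=\delta\int_{s_1}^s\varrho^{-2}ds'$ and $G=\delta m$. If $\nu<1$, put $\bar\sigma=\sigma_*+1$. Let $s_2$ be the first time at which $\varrho=M+1$, $|Y|=9$ or $\sigma=\bar\sigma$. Before $s_2$ the truncation is inactive, and
\[
Y_\sigma=\delta\varrho=G+O(\delta),\qquad G_\sigma=-\varrho^2\Gamma=-\tfrac14Y-\nu G-\varkappa+O(\delta),\qquad\int|\varkappa|\,d\sigma=O(\delta).
\]
Initially $(Y,G)=(-8,O(\delta))$. Hence $(Y,G)=(\bar Y,\bar G)+O(\delta)$ and $\delta\varrho=\bar G+O(\delta)$. In particular $|Y|$ never reaches $9$, and $\dot\sigma\geq c\delta^3$, so $s_2$ is finite.

On a short fixed interval $0\leq\sigma\leq\sigma_0$ we have $\Gamma<0$. There $m$ increases, and $\varrho=m-n\geq M+2$. Afterwards, $\varrho=M+1$ is possible only where $\bar G=O(\delta)$, while $\varrho>0$ requires $\bar G\geq-C\delta$. Thus $\sigma(s_2)\to\sigma_*$ if $\nu<1$, and $\sigma(s_2)=\bar\sigma$ if $\nu\geq1$. Now \eqref{length} follows from $s_2-s_1=\Lambda^2\int(\delta\varrho)^2d\sigma$. Finally, if $\nu\geq1$, then $\Gamma=O(\delta^2)$ for $\bar\sigma/2\leq\sigma\leq\bar\sigma$. This lasts an $s$-time at least $c\Lambda^2$, so $n(s_2)=O(\delta^2)$.
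\end{proof}

Thus $Z^\Lambda$ solves \eqref{Z} on $[s_1,s_2]$. We call its continuation by \eqref{ode} the \emph{reference solution}.

\begin{Lemma}\label{Lright}
For a suitable $\bar\sigma$ and all large $\Lambda$, the reference solution is complete, and its constant $b$ behaves as stated in Proposition \ref{Pfam}(d). Every solution whose state at $s_2$ is at distance $\Delta\leq e^{-c_0\Lambda^2/2}$ from the reference state is also complete, and the two values of $\FF$ differ by at most $e^{c_0\Lambda^2/4}\Delta$.
\end{Lemma}

\begin{proof}
\emph{Case I: $\nu<1$.} Dilate so that $s_2=0$. This does not affect differences of $\FF$. The data at $h=1$ are $(Y,\,Y/4+\varkappa,\,M+1,\,M+1+n)$, so Lemma \ref{Lshock} applies. Since $\varkappa\to0$, we have $\theta_*=Y/(4\alpha)+o(1)$. Hence $\Lambda^{-2}b\to\frac14\bar Y(\sigma_*)^2(1-\frac1{4\alpha^2})>0$. The Lipschitz constant $e^{C\Lambda}$ gives the last claim.

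\emph{Case II: $\nu\geq1$.} We use the unscaled variable $r$, the effective velocity $w=U+c_+g$, and $p=r^2\dot w$. The coordinates $(r,\dot r,w,p)$ satisfy (see Section 5.2)
\begin{equation}\label{rw}
\dot w=\frac p{r^2},\qquad\dot p=-\Big(1+\frac{\alpha c_+}{r^2}\Big)p-\frac{c_+w}2,\qquad\ddot r+\dot r=c_-\Big(\frac{p-\alpha\dot r}{r^2}-\frac1{2r}\Big).
\end{equation}
On the set $\{r\geq1,\ |\dot r|\leq2,\ |p|\leq r^2\}$, the Jacobian matrix of this system is bounded by a constant $C_1(\nu,a)$. Fix $\bar\sigma\geq16c_+$ so large that $4c_+C_1\bar G(\bar\sigma)^2<c_0/8$. From now on constants may depend on $\bar\sigma$.

\emph{Step 1. The effective velocity becomes small, but only at a polynomial rate.} Put $\vartheta=-w/r$, $\hat p=-p/w$ and $\hat n=r\dot r$. By Lemma \ref{Larc}(b) and \eqref{node}, at $s_2$ we have
\[
r=\Lambda(\bar G(\bar\sigma)+o(1)),\qquad w=-\Lambda(4e^{-c_+\bar\sigma/2}+o(1)),\qquad c\leq\vartheta\leq c_-/4 .
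\]
Also $\dot r=\Lambda^{1/3}n$ and $\ddot r+\dot r=-\Lambda^{1/3}\Gamma$ are $O(1/\Lambda)$. So $p=O(\Lambda)$ by \eqref{rw}, and $\hat p,\hat n=O(1)$ at $s_2$. While $\hat p$ and $\hat n$ stay bounded,
\[
\dot\vartheta=-\frac{\vartheta(\hat p+\hat n)}{r^2},\qquad\dot{\hat p}=-\hat p+\frac{c_+}2+O(r^{-2}),\qquad\dot{\hat n}=-\hat n+c_-\Big(\vartheta\hat p-\frac12\Big)+O(r^{-2}).
\]
Put $d=|\hat p-\frac12c_+|+|\hat n-\frac12(\vartheta-c_-)|$. Let $M_1$ be a large constant, and argue by continuity while $r\geq M_1$, $\vartheta\leq c_-/2$ and $d\leq d(s_2)+1$. Then $\dot d\leq-d/2+Cr^{-2}$ and $|\frac d{ds}r^{-2}|\leq r^{-2}/4$, so
\[
d\leq d(s_2)e^{-(s-s_2)/2}+Cr^{-2}.
\]
After a bounded time, therefore, $d\leq c_-/8$ and $-2\leq\frac d{ds}r^2=2\hat n\leq-c_-/4$. It follows that $\int r^{-2}d\,ds\leq CM_1^{-2}+o(1)\leq\frac12$. Since
\begin{equation}\label{vth}
\Big|\frac{\dot\vartheta}\vartheta+\frac{c_+-c_-+\vartheta}{2r^2}\Big|\leq\frac d{r^2},
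\end{equation}
we get $\vartheta\leq e^{1/2}c_-/4<c_-/2$. So the assumptions on $\vartheta$ and $d$ persist until $r$ reaches $M_1$, at a time $s_3$ with
\[
s_3-s_2\leq4c_+r(s_2)^2+C,\qquad\int_{s_2}^{s_3}r^{-2}ds\asymp\log\Lambda .
\]
By \eqref{vth}, $\dot\vartheta/\vartheta\geq-Cr^{-2}$ and $\frac d{ds}\vartheta^{-1}\geq\frac12r^{-2}-r^{-2}\vartheta^{-1}d$. Hence
\begin{equation}\label{vth3}
\Lambda^{-C}\leq\vartheta(s_3)\leq C/\log\Lambda,\qquad0<c_-\hat p(s_3)<1 .
\end{equation}

\emph{Step 2. Completeness and the Lipschitz bound.} Dilate so that $s_3=0$. By \eqref{vth3}, the state at $s_3$ approaches the compact set $\mathcal C_0=\{r=M_1,\ |\dot r|\leq1,\ w=p=0\}$. A solution starting in $\mathcal C_0$ has $w\equiv0$, that is, $V=y/2+c_+g$. As a function of $y$, its mass then solves the linear equation
\[
c_+h''+\tfrac y2h'-\alpha h=0,
\]
with $h,h'>0$ initially. The density $R=h'$ stays positive, since $h''>0$ at a first zero. This parabolic cylinder equation has one solution with Gaussian decay at $+\infty$, and one with a termwise differentiable expansion $y^{2\alpha}(1+O(y^{-2}))$; see \cite{Ol}. As $h$ increases, its coefficient on the latter is positive. Hence $V=y/2+O(1/y)$ and $E=O(y^{-3})$. Such a solution is therefore complete, and it has $b=-2ac_+$.

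By compactness, all states near $\mathcal C_0$ are complete, and $\FF$ is bounded and Lipschitz near $\mathcal C_0$. So the reference solution is complete and $b\to-2ac_+$. On $[s_2,s_3]$ a small perturbation of it grows at most by $e^{C_1(s_3-s_2)}\leq e^{c_0\Lambda^2/8}$. A perturbation of size $\Delta$ thus stays $o(1)$, and the last claim of the lemma follows.

\emph{Step 3. The bound for $b+2ac_+$.} Put $z=\alpha w+c_-p$. By \eqref{rw},
\[
\alpha\dot z=-\frac z2-ac_-p,\qquad\dot p=-\Big(\frac a\alpha+\frac{\alpha c_+}{r^2}\Big)p-\frac{c_+z}{2\alpha}.
\]
So the region $\{z<0,\ p>0\}$ is invariant, and $ze^{s/(2\alpha)}$ decreases in it. At $s_3=0$, \eqref{vth3} gives $p>0$ and $z\leq(\alpha-1)w\leq-\Lambda^{-C}$. As $s\to\infty$ we have $yw\to b+2ac_+$, $y\sim(2\alpha e^s/A)^{1/(2\alpha)}$ and $p=\alpha w'/V=O(y^{-3})$. Therefore
\[
\alpha\Big(\frac A{2\alpha}\Big)^{1/(2\alpha)}(b+2ac_+)=\lim_{s\to\infty}ze^{s/(2\alpha)}\leq-\Lambda^{-C}.
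\]
In the present normalization $A\asymp1$ by Step 2, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pfam}]
By Lemma \ref{Lfib}, the truncated system has a unique solution $Z^{\Lambda,\omega}$ whose components $(n,\varkappa)$ at $s_1$ are those of $Z_\omega$ and which satisfies
\begin{equation}\label{fibre}
|Z^{\Lambda,\omega}-Z^\Lambda|\leq\tfrac1{10}e^{-(s-s_1)/2},\qquad s\geq s_1 .
\end{equation}
Its value at $s_1$ is continuous in $(\delta,\omega)$ up to $\delta=0$. For $\delta=0$ it equals $Z_\omega(s_1)$, by Lemma \ref{Lairy} and the uniqueness in Lemma \ref{Lfib}. Note also that $Z^{\Lambda,\omega_0}=Z^\Lambda$.

The profile with parameters $(\Lambda,\omega)$ is defined as the solution of \eqref{odes} with the value $Z^{\Lambda,\omega}(s_1)$ at $h=e^{s_1}$. By continuous dependence it converges to the Airy solution $\omega$ on $[-\frac14,e^{s_1}]$, uniformly in $\omega$. This gives (a). After reflection, the limiting data at $h_1=\frac14$ have $Y=8$, $\sR>0$ and, by \eqref{Kstar}, $\sK>0$. So Lemma \ref{Lshock} gives completeness on the left and (b).

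By \eqref{fibre} and Lemma \ref{Larc}, the truncation is inactive along $Z^{\Lambda,\omega}$ on $[s_1,s_2]$, so the profile coincides with it there. By \eqref{length}, its state at $s_2$ is within $C\Lambda e^{-5c_0\Lambda^2}$ of the reference state. Lemma \ref{Lright} gives completeness on the right, \eqref{c1} and (d). Hence the profile is admissible, and its far field is continuous in $(\Lambda,\omega)$.

Finally, let $0\leq\Lambda'-\Lambda\leq e^{-c_0\Lambda^2}$. By the choice of $M$ and \eqref{length},
\[
|Z^{\Lambda'}-Z^\Lambda|\leq C\Lambda^2e^{c_0\Lambda^2/8}e^{-c_0\Lambda^2}\qquad\text{on }[s_1,s_2(\Lambda)].
\]
So $Z^{\Lambda'}$ also solves the untruncated system there, and the two states at $s_2(\Lambda)$ differ by at most $e^{-c_0\Lambda^2/2}$. Lemma \ref{Lright} gives \eqref{c2}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1. Choice of an interval.} Starting from a large $\Lambda_1$, let $\Lambda_{j+1}=\Lambda_j+e^{-c_0\Lambda_j^2}$. Then $\Lambda_j\to\infty$. Write $(A_j,b_j)=(A_+,b_+)(\Lambda_j,\omega_0)$. We claim that
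\begin{equation}\label{jump}
|b_{j+1}-b_j|>e^{-2c_0\Lambda_j^2}
\end{equation}
for infinitely many $j$. Otherwise, for large $j$,
\[
\sum_{i\geq j}|b_{i+1}-b_i|\leq\sum_{i\geq j}e^{-c_0\Lambda_i^2}(\Lambda_{i+1}-\Lambda_i)\leq\int_{\Lambda_j}^\infty e^{-c_0(\Lambda-1)^2}d\Lambda .
\]
Then $b_j$ would converge faster than any power of $1/\Lambda_j$, contrary to Proposition \ref{Pfam}(d). From now on $j$ is large and satisfies \eqref{jump}. By \eqref{c1}, the function
\[
\Phi_1=b_+(\Lambda,\omega)-\tfrac12(b_j+b_{j+1})
\]
has one sign on $\{\Lambda_j\}\times\Sigma$ and the opposite sign on $\{\Lambda_{j+1}\}\times\Sigma$.

\emph{Step 2. Matching the far fields.} On $[\Lambda_j,\Lambda_{j+1}]\times\Sigma$ define
\[
\Theta=\big(16-\Lambda_j^{-2}b_-\big)^{1/2},\qquad H=\frac{A_j}{2\alpha}\big(\Lambda_j(4+\Theta)\big)^{2\alpha}\frac{A_-}{A_+}.
\]
Proposition \ref{Pfam}(c) gives $A_+/A_j\to1$. So by (b), $\Theta\to K_*/(\alpha h_*)$ and $H\to h_*$ uniformly as $j\to\infty$. Hence
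\[
\Phi_2:=\alpha\Theta H-\frac4{\Ai(0)^2}\to\frac2{\Ai(X_*)^2}-\frac4{\Ai(0)^2},\qquad\Phi_3:=H-\frac34\to h_*-\frac34 .
\]
The limit of $\Phi_2$ is negative at $X_*=0$ and positive at $X_*=X_1$ and $X_*=X_2$. By Lemma \ref{Lmir}, the map $(\Phi_1,\Phi_2,\Phi_3)$ has a zero in each of the boxes
\[
[\Lambda_j,\Lambda_{j+1}]\times[X_1,0]\times[\tfrac12,1],\qquad[\Lambda_j,\Lambda_{j+1}]\times[0,X_2]\times[\tfrac12,1].
\]
The two corresponding profiles have the same $b_+$, $H$ and $\Theta$. Therefore they have the same $b_+$, $b_-$ and $A_-/A_+$. Dilate the second so that the values of $A_+$ agree. The two far fields are now equal, and the dilation factor tends to $1$ as $j\to\infty$.

\emph{Step 3. The profiles are different.} Suppose they coincide for infinitely many $j$. Along a subsequence their parameters converge to $\omega=(X_*,h_*)$ and $\omega'=(X_*',h_*')$. The limit of $\Phi_2$ vanishes at both, so $X_*<0<X_*'$. The quantities $h$ and $K$ are determined by the profile. So by Proposition \ref{Pfam}(a), the Airy solutions $\omega$ and $\omega'$ have the same data at $h=0$, and hence agree as functions of $h$. But $\sR(h)$ determines
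\[
X=\frac{q_{XX}}q=\frac12\sR\sR_{hh}+\frac14\sR_h^2,
\]
and $X_*$ is the limit of this expression at the zero of $\sR$. Thus $X_*=X_*'$, a contradiction. Theorem \ref{T2} is proved. \qed

\section{Global solutions and higher dimensions}

We now prove Theorem \ref{T3}.

(a) By Step 3 in the proof of Proposition \ref{Ploc}, at time $T$ each density is bounded above and below, and $(\rho_i-1,u_i)(T)$ lies in every $H^j(\R)$. The Lagrangian mass coordinate is then a smooth change of variable with bounded derivatives, as is its inverse. In this coordinate $(1/\rho_i-1,u_i)(T)\in H^2\times H^1$. Lemma \ref{Lex}(a), applied from time $T$, gives the extension and its limit.

(b) Take the solutions of Theorem \ref{T1} on $\T$ with $k=1$, so that $a=2$. The pairs $\rho_i(t,x_1)$, $u_i(t,x_1)e_1$ solve \eqref{qnsd} classically for $0<t\leq T$, and they inherit (ii)--(iv). By \eqref{point}, the functions
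\[
\sqrt\rho,\quad\nabla\sqrt\rho,\quad\nabla^2\sqrt\rho,\quad\nabla\rho^{1/4},\quad\nabla\rho^{\gamma/2},\quad\sqrt\rho\,u,\quad\sqrt\rho\,\nabla u
\]
are bounded on $(0,T]\times\T^d$. So all integrability conditions in the definition of \cite{LV} hold on this interval. Continue each solution from time $T$ by Lemma \ref{Lex}(b). Since $\rho$ and $\rho u$ are weakly continuous at $T$, the result is a global weak solution. \qed

\section{Appendix}

\subsection{Some useful lemmas}

The first lemma is the usual Lyapunov-Perron construction of strong stable fibres.

\begin{Lemma}\label{Lfib}
Let $f_1,f_2:\R^2\times\R^2\to\R^2$ be $\frac18$-Lipschitz for the norm $|P|+|Q|$, and let $(P^0,Q^0)$ solve
\[
\dot P=f_1(P,Q),\qquad\dot Q=-Q+f_2(P,Q),\qquad s\geq s_1 .
\]
For each $Q_1$ there is exactly one solution with $Q(s_1)=Q_1$ for which
\[
N=\sup_{s\geq s_1}e^{(s-s_1)/2}\big(|P-P^0|+|Q-Q^0|\big)
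\]
is finite, and it satisfies $N\leq2|Q_1-Q^0(s_1)|$. If $f_1,f_2$ depend continuously on a parameter and $(P^0,Q^0)(s_1)$ is fixed, then $P(s_1)$ is jointly continuous in $Q_1$ and that parameter.
\end{Lemma}

\begin{proof}
Write $\tilde f_i=f_i(P,Q)-f_i(P^0,Q^0)$. The solutions in question are exactly the fixed points of
\[
P-P^0=-\int_s^\infty\tilde f_1\,ds',\qquad Q-Q^0=e^{-(s-s_1)}(Q_1-Q^0(s_1))+\int_{s_1}^se^{-(s-s')}\tilde f_2\,ds' .
\]
In the norm $N$ this map has Lipschitz constant at most $\frac14+\frac14$. This gives existence, uniqueness and the bound. Along a convergent sequence of parameters and values $Q_1$, the points $P(s_1)$ are bounded. Each limit point yields a solution with the same bound on $N$, so uniqueness implies continuity.
\end{proof}

\begin{Lemma}[Poincar\'e-Miranda theorem \cite{Mi}]\label{Lmir}
Let $\Phi$ be a continuous map from a closed box in $\R^3$ to $\R^3$. Suppose that, for each $i$, the component $\Phi_i$ is positive on one of the two faces normal to the $i$-th axis and negative on the other. Then $\Phi$ has a zero.
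\end{Lemma}

The following existence results are used only in Section 4.

\begin{Lemma}\label{Lex}
(a) {\rm\cite[Theorem 1.1]{CZ}} Let $0<\varepsilon\leq\nu$ and $\gamma\geq7/4$. Suppose that, in the Lagrangian mass coordinate on $\R$, $(1/\rho_0-1,u_0)\in H^2\times H^1$ and $\rho_0$ has positive upper and lower bounds. Then \eqref{qns} has a unique global strong solution. Its density has positive upper and lower bounds independent of time, and $\|(\rho-1,u)(t)\|_{L^\infty}\to0$ as $t\to\infty$.

(b) {\rm\cite[Theorem 1.1]{LV}} Let $d\in\{2,3\}$, $\gamma>1$ and $\varepsilon,\nu>0$. Suppose that $\sqrt{\rho_0}\in H^1(\T^d)$, $\rho_0\in L^\gamma$ and $\sqrt{\rho_0}u_0\in L^2$. Then \eqref{qnsd} has a global weak solution with these data, for which $\rho$ and $\rho u$ are weakly continuous in time.
\end{Lemma}

\subsection{The derivation of the profile equations}

Inserting \eqref{ss} in the pressureless system with $\varepsilon=1$ gives
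\begin{equation}\label{prof}
(RV)'=\alpha R,\qquad R\Big(VV'-\frac y4\Big)=\big(R(2\nu U'+g')\big)' ,
\end{equation}
where we used $-U/2-VU'=VV'-y/4$. The first equation says that $h'=R$. It gives $V'=\alpha-Vg$ and $U'=Vg-a$. Given the first equation, the second is equivalent to $K'=R(\alpha V+y/4)$. The definition of $K$ reads
\[
g'=V^2-\frac KR-2\nu Vg+2a\nu .
\]
Substituting $d/dy=R\,d/dh$, $V=\alpha h/R$ and $g=R_h$, we obtain \eqref{ode}. Conversely, a solution of \eqref{ode} with $R>0$ gives a solution of \eqref{prof} by setting $U=y/2-\alpha h/R$.

For $h>0$ we have $K/R=\theta V$, $s'=\alpha/V$ and $\theta'=\alpha+(y/4-\alpha\theta)/V$. Dividing these equations and those for $V'$ and $g'$ by $V$ gives \eqref{tau}. Also $DF'=(2\nu U'+g',-U')=VE$. From \eqref{tau},
\begin{gather*}
V^2\xi_\tau=\frac\xi2+(a+1)E_1,\qquad V^2\zeta_\tau=-\frac\zeta2-aE_1,\\
\partial_\tau E_1=E_2-\frac{aE_1+\zeta/2}{V^2},\qquad\partial_\tau E_2=-E_1-2\nu E_2-\frac{aE_2}{V^2}-\frac a{2V^3}.
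\end{gather*}
Since $V^2\partial_\tau=\alpha\partial_s$ and $-D^{-1}E=(E_2,-E_1-2\nu E_2)$, this is \eqref{E}.

Finally, let $\nu\geq1$. The row vector $(1,c_+)$ satisfies $(1,c_+)D^{-1}=c_+(1,c_+)$. Hence $w=(1,c_+)F$ has $p=\alpha w'/V=\alpha c_+(E_1+c_+E_2)$. Multiplying the last equation of \eqref{E} by this row vector gives the equation for $p$ in \eqref{rw}. The equation for $r$ follows by differentiating
\[
w=\frac y2-\frac\alpha r+c_+(r+\dot r)
\]
and using $\dot y=1/r$. These formulas also recover $g=r+\dot r$, $y$ and $\theta$ from $(r,\dot r,w,p)$.

\begin{thebibliography}{99}\small
\bibitem{ABC} D. Albritton, E. Bru\'e, M. Colombo, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations, Ann. of Math. 196 (2022).
\bibitem{ABC2} D. Albritton, E. Bru\'e, M. Colombo, Gluing non-unique Navier-Stokes solutions, Ann. PDE 9 (2023).
\bibitem{AHS} P. Antonelli, L. E. Hientzsch, S. Spirito, Global existence of finite energy weak solutions to the quantum Navier-Stokes equations with non-trivial far-field behavior, arXiv:2001.01652.
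\bibitem{AS} P. Antonelli, S. Spirito, Global existence of finite energy weak solutions of quantum Navier-Stokes equations, Arch. Ration. Mech. Anal. 225 (2017).
\bibitem{BDL} D. Bresch, B. Desjardins, C.-K. Lin, On some compressible fluid models: Korteweg, lubrication, and shallow water systems, Comm. Partial Differential Equations 28 (2003).
\bibitem{BGL} D. Bresch, M. Gisclon, I. Lacroix-Violet, On Navier-Stokes-Korteweg and Euler-Korteweg systems: application to quantum fluids models, Arch. Ration. Mech. Anal. 233 (2019).
\bibitem{BM} S. Brull, F. M\'ehats, Derivation of viscous correction terms for the isothermal quantum Euler model, Z. Angew. Math. Mech. 90 (2010).
\bibitem{CH} F. Charve, B. Haspot, Existence of a global strong solution and vanishing capillarity-viscosity limit in one dimension for the Korteweg system, SIAM J. Math. Anal. 45 (2013).
\bibitem{CZ} Z. Chen, H. Zhao, Global existence and vanishing dispersion limit of strong/classical solutions to the one-dimensional compressible quantum Navier-Stokes equations with large initial data, arXiv:2204.06196.
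\bibitem{CP} M. P. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, arXiv:2503.14699.
\bibitem{DFM} D. Donatelli, E. Feireisl, P. Marcati, Well/ill posedness for the Euler-Korteweg-Poisson system and related problems, Comm. Partial Differential Equations 40 (2015).
\bibitem{Fe} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979).
\bibitem{GIL} P. Germain, T. Iwabuchi, T. L\'eger, On self-similar solutions to degenerate compressible Navier-Stokes equations, arXiv:1911.03544.
\bibitem{GL} P. Germain, P. G. LeFloch, Finite energy method for compressible fluids: the Navier-Stokes-Korteweg model, Comm. Pure Appl. Math. 69 (2016).
\bibitem{GHL} Y. Gu, X. Huang, M. Lei, Large data global strong solutions to the quantum Navier-Stokes equations with degenerate viscosity, arXiv:2610.36480.
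\bibitem{HWY} T. Hou, Y. Wang, C. Yang, Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation, arXiv:2509.25116.
\bibitem{HGL} X. Huang, Y. Gu, M. Lei, Global strong solutions with large initial data for the Cauchy problem of the multi-dimensional compressible Navier-Stokes-Korteweg system, arXiv:2602.10700.
\bibitem{HMZ} X. Huang, W. Meng, X. Zhang, Global regularity of the multi-dimensional compressible Navier-Stokes-Korteweg system with large initial data, arXiv:2602.00455.
\bibitem{JS} H. Jia, V. \v Sver\'ak, Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?, J. Funct. Anal. 268 (2015).
\bibitem{J1} A. J\"ungel, Global weak solutions to compressible Navier-Stokes equations for quantum fluids, SIAM J. Math. Anal. 42 (2010).
\bibitem{J2} A. J\"ungel, Effective velocity in compressible Navier-Stokes equations with third-order derivatives, Nonlinear Anal. 74 (2011).
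\bibitem{LV} I. Lacroix-Violet, A. Vasseur, Global weak solutions to the compressible quantum Navier-Stokes equation and its semi-classical limit, J. Math. Pures Appl. 114 (2018); arXiv:1607.06646.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{MS} P. Markowich, J. Sierra, Non-uniqueness of weak solutions of the quantum-hydrodynamic system, arXiv:1805.04161.
\bibitem{Mi} C. Miranda, Un'osservazione su un teorema di Brouwer, Boll. Un. Mat. Ital. 3 (1940).
\bibitem{Ol} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.
\bibitem{P1} Non-uniqueness from the rest state for the compressible Navier-Stokes equations with classical viscosity, preprint, arXiv:2612.10536.
\bibitem{P2} On the sharp $L^2$ threshold and non-uniqueness in subcritical Besov spaces for the 1-D compressible Navier-Stokes equations, preprint, arXiv:2612.13007.
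\bibitem{P3} Nonuniqueness for the barotropic Navier-Stokes and Navier-Stokes-Fourier systems, preprint, arXiv:2612.50661.
\end{thebibliography}

\end{document}
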